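\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\IUm}{IUm}
\DeclareMathOperator{\hgt}{ht}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Bounded reduction of optimal order]{The optimal order of bounded reduction for orthogonal groups over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
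\keywords{Split orthogonal group, bounded reduction, polynomial rings, surjective stability of $K_1$, loop spaces}
\subjclass[2020]{19B14 (primary), 19B10, 20G35, 55P35 (secondary)}

\begin{document}

\begin{abstract}
Consider the split orthogonal group of rank $r\ge 3$ over a polynomial ring in $n$ variables whose coefficient ring is Noetherian of dimension at most $r-2$. We show that $28n+36r$ elementary transvections suffice to reduce any of its elements to a smaller matrix. The previously known argument, due to Gvozdevsky, takes a number of transvections that is quadratic both in $n$ and in $r$. We also show that in characteristic zero at least $(n+r)/5$ transvections are necessary, so the order of growth of our bound cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of elementary transformations needed to lower the size of an orthogonal matrix over a polynomial ring. We find the best general bound for this number up to an absolute constant factor.

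Over rings of algebraic integers, an element of the elementary subgroup of a Chevalley group of rank at least two is a product of a bounded number of elementary generators, see \cite{CarterKeller}, \cite{Tavgen}. Over polynomial rings this fails, already for $\mathrm{SL}(3,\CC[x])$, see \cite{vdK}. What survives is {\it bounded reduction}: a bounded number of elementary generators moves any element of the group into a fixed subgroup of smaller rank. This is the quantitative form of surjective stability for the functor $K_1$. Under stable rank conditions it is contained in the proofs of Stein \cite{Stein}.

For polynomial rings, surjective stability holds in a range that does not depend on the number of variables. This was discovered by Suslin \cite{Suslin} for linear groups and by Suslin and Kopeiko \cite{SusKop} for orthogonal groups. Vaserstein \cite{VasBounded} made the first of these theorems effective. Gvozdevsky did the same for the second one in \cite{GvozOrt}, and later treated the groups of types $E_6$ and $E_7$ in \cite{GvozE}, with bounds quadratic in the number of variables.

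Let $A=C[x_1,\ldots,x_n]$, where $C$ is Noetherian of Krull dimension $D$, and let $r\ge\max(3,D+2)$. We say that a matrix $g$ from the split orthogonal group $O(m,A)$ {\it can be reduced by $N$ transvections} if there is a product $u$ of at most $N$ elementary orthogonal transvections such that
$$
ug\in\begin{pmatrix}1&&\\&O(m-2,A)&\\&&1\end{pmatrix}.
$$
As far as we know, the best bound available for $m=2r$ resp. $m=2r+1$ is that of \cite[Theorem~1.1]{GvozOrt}, where it is stated as
\begin{equation}\label{old}
\begin{gathered}
n(11r-7)+\left(nD+\tfrac{r(r-1)}{2}\right)\left(\tfrac{r(r-1)}{2}+\ceil{\tfrac{r-1}{2}}+8r-2\right)+10r-10\\
\text{resp.}\quad n(12r-8)+\left(nD+\tfrac{r(r-1)}{2}\right)\left(\tfrac{r(r-1)}{2}+\ceil{\tfrac{r-1}{2}}+9r-2\right)+11r-9.
\end{gathered}
\end{equation}
The factor $nD+\frac{r(r-1)}2$ arises there as the sum $\sum_{j=0}^{n-1}(D+j)$, so it should be read as $nD+\frac{n(n-1)}2$. Thus that argument yields a bound of order $r^2n(n+D)$. Our main result replaces it by a bound of order $n+r$.

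\begin{thm}\label{main}
Let $C$ be a commutative Noetherian ring of finite Krull dimension $D$, let $A=C[x_1,\ldots,x_n]$, and let $r\ge\max(3,D+2)$. Then each element of $O(2r,A)$ resp. $O(2r+1,A)$ can be reduced by
$$
N=(12r-10)\left(\floor*{\frac{n+D}{r-2}}+2\right)\qquad\text{resp.}\qquad N=(12r-8)\left(\floor*{\frac{n+D}{r-2}}+2\right)
$$
transvections. In particular, $28n+36r$ transvections always suffice.
\end{thm}

Since $D\le r-2$, we have $N\le 26n+36r-30$ resp. $N\le 28n+36r-24$. So for all $n$, $D$ and $r$ our bound is also smaller than \eqref{old} taken literally.

Our second result shows that neither $n$ nor $r$ can be removed from the bound. We say that a ring $C$ has characteristic zero if the map $\Z\to C$ is injective.

\begin{thm}\label{lower}
Let $C$ be a commutative ring of characteristic zero, let $r\ge3$, and let $m=2r$ or $2r+1$. If each element of $O(m,C[x_1,\ldots,x_n])$ can be reduced by $N$ transvections, then
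$$
N\ge (m-2)\floor*{\frac{n}{m-1}}\qquad\text{and}\qquad N\ge r.
$$
\end{thm}

These inequalities give $n\le\frac54N+m-2$, hence $n+r\le\frac{17}4N$, and we obtain the following.

\begin{cor}
In the setting of Theorem~\ref{main}, assume that $C$ has characteristic zero. Then the least number $N$ of transvections by which every element of $O(2r,A)$ resp. $O(2r+1,A)$ can be reduced satisfies
$$
\tfrac15(n+r)\le N\le 36(n+r).
$$
\end{cor}

We do not prove a lower bound in positive characteristic, and we do not claim that the constants are sharp.

The proof of Theorem~\ref{main} keeps the scheme of \cite{VasBounded} and \cite{GvozOrt}, which goes back to Suslin: make an entry monic, and then shift the variable along a partition of unity. We change it in three places. First, instead of removing the variables one at a time, we join the point $(x_1,\ldots,x_n)$ to the origin by a single curve along which the chosen entry is monic. Second, each shift lowers the relevant dimension by $r-2$ rather than by one. Third, each shift costs a number of transvections that is linear in $r$.

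The proof of Theorem~\ref{lower} is topological: the homology of the loop space of a sphere forces certain words to be long. This idea is borrowed from the study of lengths of loops and widths of homotopies, see \cite{Gromov}, \cite{CalderSiegel}, \cite{SiegelWilliams}. For the related problem of factorising matrices over rings of continuous or holomorphic functions, see \cite{VasParameters}, \cite{HuangKutz} and, in the orthogonal case, \cite{HuangTran}.

Section~\ref{Prelim} fixes the notation. In Section~\ref{GenPos} we put an isotropic column in general position by $3r-3$ transvections. Theorem~\ref{main} is proved in Sections~\ref{Reduction}, \ref{Monic} and~\ref{Elimination}, and Theorem~\ref{lower} in Section~\ref{LowerSection}.

\section{Preliminaries and notation}\label{Prelim}

\subsection*{Rings and heights}
All rings are commutative and unital. We write $\dim$ for Krull dimension, $\hgt$ for the height of a prime ideal, and $\langle a_1,\ldots,a_k\rangle$ for the ideal with generators $a_i$. If $B$ is Noetherian and $P$ is a prime ideal of $B[t]$, then
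\begin{equation}\label{height}
\hgt P\le\hgt(P\cap B)+1,
\end{equation}
and $\dim B[t]=\dim B+1$.

We order the monomials in $x_1,\ldots,x_n$ lexicographically, with $x_1>\ldots>x_n$. A polynomial is {\it lexicographically monic} if its largest monomial has coefficient $1$. We need the following form of Suslin's lemma, see \cite[Lemma~5.1]{GvozOrt} or \cite[Chapter~III, \S3]{Lam}.

\begin{lem}\label{SuslinLemma}
Let $C$ be Noetherian of finite dimension, and let $I$ be an ideal of $C[x_1,\ldots,x_n]$. If all the primes containing $I$ have height greater than $\dim C$, then $I$ contains a lexicographically monic polynomial.
\end{lem}

\subsection*{Split orthogonal groups}
From now on $r\ge3$, and $m$ is $2r$ or $2r+1$. The two cases are treated together. The module $R^m$ has the basis $e_1,\ldots,e_r,e_0,e_{-r},\ldots,e_{-1}$ and carries the forms
$$
q(v)=v_0^2+\sum_{i=1}^rv_iv_{-i},\qquad Q(v,w)=q(v+w)-q(v)-q(w).
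$$
Here and below, everything with index $0$ is to be omitted if $m=2r$. The group $O(m,R)$ consists of the automorphisms of $R^m$ that preserve $q$. As in \cite{GvozOrt}, the {\it elementary orthogonal transvections}, or just {\it transvections}, are the matrices
$$
T_{i,j}(\xi)=e+\xi e_{i,j}-\xi e_{-j,-i},\qquad T_{i,0}(\xi)=e+2\xi e_{i,0}-\xi e_{0,-i}-\xi^2e_{i,-i},
$$
where $i,j\ne0$, $i\neq\pm j$ and $\xi\in R$. The set of products of at most $N$ transvections is denoted by $EO(m,R)^{\le N}$.

A permutation of the indices that commutes with $i\mapsto-i$ defines an element of $O(m,R)$, and conjugation by it preserves the set of transvections. This is what we use when we argue {\it by symmetry}.

\subsection*{Isotropic columns}
Let $\IUm_mR$ be the set of unimodular columns $b\in R^m$ with $q(b)=0$. It contains the first column of any element of $O(m,R)$. For $b\in\IUm_mR$, the entries $b_i$ with $i\ne0$ already generate the unit ideal, because $b_0^2=-\sum_{i=1}^r b_ib_{-i}$. We put
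$$
J(b)=\langle b_1,\ldots,b_{r-1}\rangle.
$$

\subsection*{Eichler transformations}
For $u,w\in R^m$ define a linear map $E(u,w)$ by
$$
E(u,w)v=v+Q(v,u)w-\bigl(Q(v,w)+q(w)Q(v,u)\bigr)u.
$$
If $q(u)=Q(u,w)=0$, then it lies in $O(m,R)$ and fixes $u$. For such pairs, for $\lambda\in R$ and for $g\in O(m,R)$, one has the standard relations
\begin{equation}\label{Erel}
\begin{gathered}
E(u,w)E(u,w')=E(u,w+w'),\qquad E(\lambda u,w)=E(u,\lambda w),\\
E(u,\lambda u)=e,\qquad gE(u,w)g^{-1}=E(gu,gw).
\end{gathered}
\end{equation}
If $q(u)=q(u')=Q(u,u')=0$ and $w$ is orthogonal to $u$ and $u'$, then
\begin{equation}\label{Eadd}
E(u+u',w)=E\bigl(u,w-q(w)u'\bigr)E(u',w).
\end{equation}
This follows from the definition, once one notes that $v'=E(u',w)v$ satisfies $Q(v',u)=Q(v,u)$ and $Q(v',w-q(w)u')=Q(v,w)+q(w)Q(v,u')$.

We have
$$
T_{i,j}(\xi)=E(e_{-j},\xi e_i)=E(e_i,-\xi e_{-j}),\qquad T_{i,0}(\xi)=E(e_i,-\xi e_0).
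$$
So if $j\ne0$ and $w_j=0$, then $E(e_{-j},w)$ is a product of $m-2$ commuting transvections, one for each entry $w_i$ with $i\ne\pm j$.

\begin{lem}\label{Clear}
Let $b,c\in R^m$ be such that $q(b)=q(c)=0$ and $b_j=c_j=1$ for some $j\ne0$. Then $E(e_{-j},w)b=c$, where $w=\sum_{i\ne\pm j}(c_i-b_i)e_i$.
\end{lem}

\begin{proof}
The columns $E(e_{-j},w)b$ and $c$ agree outside the position $-j$. Both are isotropic and have $1$ in the position $j$, so they agree in the position $-j$ too.
\end{proof}

\section{General position for isotropic columns}\label{GenPos}

The aim of this section is to give the ideal $J(b)$ the largest height that $r-1$ generators allow. We start with a version of the usual prime avoidance argument, compare \cite{EstesOhm} and \cite[Lemma~3.2]{GvozOrt}. The freedom left in the choice of $\xi_1$ will be used to produce monic polynomials.

\begin{lem}\label{Avoid}
Let $\A$ be an ideal of a Noetherian ring $R$, and let $a_1,\ldots,a_k,p\in R$. Then there exist $\xi_2,\ldots,\xi_k\in R$ and a finite set $\Xi\subseteq R$ with the following property. For any $\theta\in R$ there is $\xi_1\in\theta+\Xi$ such that $\hgt(P/\A)\ge k$ for every prime $P$ satisfying
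$$
P\supseteq\A+\langle a_1+\xi_1p,\ldots,a_k+\xi_kp\rangle,\qquad p\notin P.
$$
\end{lem}

\begin{proof}
We choose $\xi_k,\ldots,\xi_1$ in this order. Suppose that the $\xi_j$ with $j>i$ are chosen, put $\A_i=\A+\langle a_j+\xi_jp\colon j>i\rangle$, and suppose that $\hgt(P/\A)\ge k-i$ for all primes $P\supseteq\A_i$ with $p\notin P$. For $i=k$ this is trivially so.

Let $P_1,\ldots,P_l$ be those minimal primes over $\A_i$ that do not contain $p$. For each $\nu$ pick $z_\nu\notin P_\nu$ lying in all the other $P_\mu$, and let $\Xi$ be the set of all subsums of $z_1+\ldots+z_l$. Given $\theta$, let $\xi_i$ be $\theta$ plus the sum of those $z_\nu$ for which $a_i+\theta p\in P_\nu$. Then $a_i+\xi_ip$ lies in none of the $P_\nu$. Hence a prime $P\supseteq\A_{i-1}$ with $p\notin P$ strictly contains some $P_\nu$, and $\hgt(P/\A)\ge k-i+1$. We use this with $\theta=0$ for $i>1$, and with the given $\theta$ for $i=1$.
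\end{proof}

\begin{lem}\label{GP}
Let $\A$ be an ideal of a Noetherian ring $R$. Let $b\in\IUm_mR$ and $\tau\in R$ be such that $J(b)+\tau R=R$. Then there exists $g\in EO(m,R)^{\le3r-3}$ such that
\begin{itemize}
\item[(a)] $g\equiv e\pmod\tau$, and the row of $g$ with index $-1$ is that of the identity matrix;
\item[(b)] $\hgt(P/\A)\ge r-1$ for every prime $P\supseteq\A+J(gb)$.
\end{itemize}
If $R=B[t]$, $\tau=t$, and $b_{-1}$ is monic, then one can require in addition that
\begin{itemize}
\item[(c)] the entry $(gb)_1$ is monic.
\end{itemize}
\end{lem}

\begin{proof}
In this proof $i$ runs from $1$ to $r-1$. For $v\in R^{r-1}$ put $X_\pm(v)=\prod_iT_{i,\pm r}(v_i)$. This matrix acts on a column by
$$
b_i\mapsto b_i+v_ib_{\pm r},\qquad b_{\mp r}\mapsto b_{\mp r}-\sum_iv_ib_{-i},
$$
and leaves the other entries alone. The matrix $g$ will be a product of three such matrices, with all $v_i\in\tau R$. So (a) will hold, and the condition $J(b)+\tau R=R$ is preserved throughout.

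We keep the letter $b$ for the current column. Call a prime $P$ {\it bad} if $P\supseteq\A+J(b)$ and $\hgt(P/\A)\le r-2$. A bad prime never contains $\tau$. We get rid of the bad primes in three steps, each of which uses Lemma~\ref{Avoid} with $k=r-1$.

\smallskip
{\bf Step 1.} Make all bad primes contain $b_{-r}$.
\smallskip

Take the $\xi_i$ from Lemma~\ref{Avoid} for $a_i=b_i$ and $p=\tau b_{-r}$, and apply $X_-(\tau\xi)$. After that a bad prime contains $\tau b_{-r}$, and therefore contains $b_{-r}$.

\smallskip
{\bf Step 2.} Make no bad prime contain $b_{-r}$.
\smallskip

Modulo $J(b)+\langle b_r,b_{-r}\rangle$, the entries $b_{-i}$ generate the unit ideal and $\tau$ is invertible. So there are $f_i\in\tau R$ with
\begin{equation}\label{f}
-\sum_if_ib_{-i}\equiv1\mod J(b)+\langle b_r,b_{-r}\rangle.
\end{equation}
Take the $\xi_i$ from Lemma~\ref{Avoid} for $a_i=b_i+f_ib_r$ and $p=\tau b_r^2$, and put $b'=X_+(f+\tau b_r\xi)b$. Then
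$$
b'_i=a_i+\xi_ip,\qquad b'_{-r}=b_{-r}-\sum_if_ib_{-i}-\tau b_r\sum_i\xi_ib_{-i}.
$$
Let $P$ be bad for $b'$. Then $p\in P$, so $b_r\in P$. As $b'_i\equiv b_i\pmod{b_r}$, the prime $P$ is bad for $b$ as well, and $b_{-r}\in P$ by Step~1. Now \eqref{f} gives $b'_{-r}\equiv1\pmod P$. We replace $b$ by $b'$.

\smallskip
{\bf Step 3.} Remove the bad primes.
\smallskip

Repeat Step~1. A prime that is bad for the resulting column contains $b_{-r}$. This step does not change $b_{-r}$, and does not change the $b_i$ modulo $b_{-r}$. So such a prime was bad before the step, which contradicts Step~2. This proves (b).

\smallskip
To obtain (c), take $\theta=-t^K$ in Steps~1 and~2, and $\theta=t^K$ in Step~3. Each time $K$ is chosen large after $\xi_2,\ldots,\xi_{r-1}$ and $\Xi$ have been fixed. In Step~1 the new $b_r$ has the same leading term as $t^{K+1}b_{-1}$, so it is monic. In Step~2 the new $b_{-r}$ has the same leading term as $t^{K+1}b_rb_{-1}$. In Step~3 the new $b_1$ has the same leading term as $t^{K+1}b_{-r}$. Thus these two are monic as well.
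\end{proof}

\section{Reduction of Theorem \ref{main} to two propositions}\label{Reduction}

Set
$$
\kappa=8r+2m-10,
$$
so that $\kappa=12r-10$ for $m=2r$ and $\kappa=12r-8$ for $m=2r+1$. As in \cite{GvozOrt}, we actually prove a statement about arbitrary isotropic unimodular columns.

\begin{thm}\label{Column}
In the setting of Theorem~\ref{main}, every $b\in\IUm_mA$ satisfies $e_1\in EO(m,A)^{\le N'}b$, where
$$
N'=\kappa\left(\floor*{\frac{n+D}{r-2}}+1\right)+8r+m-10.
$$
\end{thm}

This implies Theorem~\ref{main}. Indeed, after $N'$ transvections a given matrix $g$ fixes $e_1$. Then the entry of $ge_{-1}$ with index $-1$ equals $Q(ge_{-1},ge_1)=1$. By Lemma~\ref{Clear} with $j=-1$, after $m-2$ more transvections the matrix fixes both $e_1$ and $e_{-1}$. It then preserves their orthogonal complement, and so has the required shape. Finally, $(8r+m-10)+(m-2)<\kappa$.

Theorem~\ref{Column}, in turn, rests on the next two propositions.

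\begin{prop}\label{MakeMonic}
In the setting of Theorem~\ref{main}, let $n\ge1$ and $b\in\IUm_mA$. Then the set $EO(m,A)^{\le4r-4}b$ contains a column whose entry with index $-1$ is lexicographically monic.
\end{prop}

\begin{prop}\label{Kill}
Let $B$ be a Noetherian ring of finite dimension $\delta$. Let $b(t)\in\IUm_mB[t]$ be such that $b_{-1}(t)$ is monic and $J(b(0))=B$. Then
$$
b(0)\in EO(m,B)^{\le\kappa k}\,b(1),\qquad\text{where}\quad k=\floor*{\frac{\delta}{r-2}}+1.
$$
\end{prop}

The following lemma lets us apply Proposition~\ref{Kill} only once. It combines Nagata's change of variables with the homotopy $x_i\mapsto tx_i$ of Swan and Weibel; both can be found in \cite{Lam}.

\begin{lem}\label{Curve}
Let $f\in A=C[x_1,\ldots,x_n]$ be lexicographically monic. Then there exist $\gamma_1,\ldots,\gamma_n\in A[t]$ such that $\gamma_i(0)=0$, $\gamma_i(1)=x_i$, and $f(\gamma_1,\ldots,\gamma_n)$ is monic in $t$.
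\end{lem}

\begin{proof}
Fix an integer $K>\max(1,\deg f)$ and put
$$
\gamma_i=t^{K^{n+1-i}}+(x_i-1)t.
$$
A monomial $x_1^{a_1}\cdots x_n^{a_n}$ of $f$ turns into a monic polynomial in $t$ of degree $\sum_ia_iK^{n+1-i}$. Since all $a_i<K$, a lexicographically larger monomial gets a strictly larger degree.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{Column} from Propositions~\ref{MakeMonic} and~\ref{Kill}]
By symmetry, it is enough to take every $b\in\IUm_mA$ to $e_r$. Denote by $\bar b\in\IUm_mC$ the value of $b$ at the origin. If $n=0$, then Steps~1 and~3 below are skipped.

\smallskip
{\bf Step 1.} Make $b_{-1}$ lexicographically monic by $4r-4$ transvections.
\smallskip

This is Proposition~\ref{MakeMonic}.

\smallskip
{\bf Step 2.} Make $J(\bar b)=C$ by $3r-3$ transvections, without changing $b_{-1}$.
\smallskip

Apply Lemma~\ref{GP} to $\bar b$ with $R=C$, $\A=0$ and $\tau=1$. The ring $C$ has no primes of height $r-1$ or more, so $J(g\bar b)=C$. Replace $b$ by $gb$. By (a), the entry $b_{-1}$ stays the same.

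\smallskip
{\bf Step 3.} Take $b$ to $\bar b$ by $\kappa\bigl(\floor{\frac{n+D}{r-2}}+1\bigr)$ transvections.
\smallskip

Take the $\gamma_i$ from Lemma~\ref{Curve} for $f=b_{-1}$, and put $\beta(t)=b(\gamma_1,\ldots,\gamma_n)$. This column is the image of $b$ under a ring homomorphism $A\to A[t]$, so it lies in $\IUm_mA[t]$. Its entry $\beta_{-1}$ is monic, $\beta(1)=b$, and $\beta(0)=\bar b$. Hence Proposition~\ref{Kill} applies with $B=A$ and $\delta=n+D$.

\smallskip
{\bf Step 4.} Take $\bar b$ to $e_r$ by $(r-1)+(m-2)$ transvections.
\smallskip

Since $J(\bar b)=C$, suitable transvections $T_{r,1},\ldots,T_{r,r-1}$ make the entry with index $r$ equal to $1$. Then Lemma~\ref{Clear} applies.

\smallskip
Steps 1, 2 and 4 together take $8r+m-10$ transvections, as required.
\end{proof}

\begin{rem}
Lemma~\ref{Curve} does not involve the group. In the same way it can replace the induction on the number of variables in \cite{GvozE}, which makes the bounds for $E_6$ and $E_7$ linear in $n$.
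\end{rem}

\section{Making an entry monic}\label{Monic}

Here we prove Proposition~\ref{MakeMonic}. By symmetry, it is enough to make the entry $b_r$ lexicographically monic.

Apply Lemma~\ref{GP} with $R=A$, $\A=0$ and $\tau=1$. After $3r-3$ transvections, all primes containing $J(b)$ have height at least $r-1>D$. By Lemma~\ref{SuslinLemma}, some polynomial $f=\sum_{i=1}^{r-1}f_ib_i$ is lexicographically monic. The $r-1$ transvections $T_{r,i}(x_1^Kf_i)$ replace $b_r$ by $b_r+x_1^Kf$, which is lexicographically monic for large $K$. \qed

\section{Eliminating the parameter}\label{Elimination}

This section contains the proof of Proposition~\ref{Kill}. We first factorise an Eichler transformation whose second argument has a zero entry. The use of a zero entry for this purpose goes back to \cite{Suslin} and \cite{SusKop}.

\begin{lem}\label{OneZero}
Let $\rho=\sum_{j=1}^r\rho_{-j}e_{-j}$ and $w\in R^m$ be such that $Q(\rho,w)=0$ and $w_i=0$ for some $1\le i\le r$. Put $G_i=\prod_{1\le j\le r,\,j\ne i}T_{i,j}(-\rho_{-j})$. Then
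$$
E(\rho,w)=E(e_{-i},v)\,G_i\,E(e_{-i},v')\,G_i^{-1}
$$
for some columns $v,v'$ with $v_i=v'_i=0$. If $w$ lies in the span of $e_1,\ldots,e_r$, then $v$ and $v'$ can be taken to be multiples of $w$.
\end{lem}

\begin{proof}
We have $G_i=E(e_i,\rho')$, where $\rho'=\rho-\rho_{-i}e_{-i}$. Put $\tilde\rho=G_ie_{-i}=e_{-i}+\rho'$ and $\lambda=\rho_{-i}-1$, so that $\rho=\lambda e_{-i}+\tilde\rho$. The column $w$ is orthogonal to $e_{-i}$ and $\rho$, hence also to $\rho'$ and $\tilde\rho$. By \eqref{Eadd} and \eqref{Erel},
$$
E(\rho,w)=E\bigl(e_{-i},\lambda(w-q(w)\tilde\rho)\bigr)\,E(\tilde\rho,w),\qquad E(\tilde\rho,w)=G_i\,E(e_{-i},G_i^{-1}w)\,G_i^{-1}.
$$
If $w$ lies in the span of $e_1,\ldots,e_r$, then $q(w)=0$. In this case $w$ is also orthogonal to $e_i$, so $G_i^{-1}w=w$.
\end{proof}

The next lemma replaces \cite[Lemma~6.5]{GvozOrt}, where the cost of a shift is quadratic in $r$. The transformation $E(\rho,\cdot)$ in its proof is an orthogonal counterpart of the matrix $\mu(u,s,v)$ of \cite{VasBounded}.

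\begin{lem}\label{Shift}
Let $B$ be a ring, $b(t)\in\IUm_mB[t]$, and $s\in B\cap J(b)$. Then for some $l\in\N$ we have
$$
b(t+s^lz)\in EO(m,B[t,z])^{\le5r+2m-7}\,b(t).
$$
\end{lem}

\begin{proof}
For $\alpha=(\alpha_1,\ldots,\alpha_{r-1})$ put $Z(\alpha)=\prod_{i=1}^{r-1}T_{r,i}(\alpha_i)$. Then $Z(\alpha)Z(\alpha')=Z(\alpha+\alpha')$. We have
$$
Z(\alpha)e_i=e_i+\alpha_ie_r\quad(1\le i\le r-1),\qquad Z(\alpha)e_{-r}=e_{-r}-\sum_{i=1}^{r-1}\alpha_ie_{-i},
$$
and the other basis vectors are fixed. Choose $u_1(t),\ldots,u_{r-1}(t)\in B[t]$ with $\sum_iu_ib_i=s(1-b_r)$, and set
$$
\rho=se_{-r}+\sum_{i=1}^{r-1}u_i(t)e_{-i}.
$$

\smallskip
{\bf Step 1.} Perform the shift over $B[s^{-1}]$.
\smallskip

The column $c(t)=Z(u(t)/s)b(t)$ is isotropic and has $c_r=1$. By Lemma~\ref{Clear}, we have $c(t+z)=E(e_{-r},w)c(t)$, where $w_r=w_{-r}=0$ and $w$ is divisible by $z$. Put $Z_0=Z(-u(t)/s)$ and
$$
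\alpha=\frac{u(t)-u(t+z)}s,\qquad w'=\frac1sZ_0(w-w_1e_1),\qquad w''=\frac1sZ_0(w_1e_1).
$$
Then $b(t+z)=Z(\alpha)\,Z_0E(e_{-r},w)Z_0^{-1}\,b(t)$. Since $Z_0e_{-r}=\rho/s$, relations \eqref{Erel} show that the equalities
\begin{equation}\label{shift}
Q(\rho,w')=Q(\rho,w'')=0,\qquad b(t+s^lz)=Z(\alpha)E(\rho,w'')E(\rho,w')\,b(t)
\end{equation}
hold over $B[s^{-1}][t,z]$ with $l=0$. Moreover,
\begin{equation}\label{shape}
\alpha,\ w',\ w''\text{ are divisible by }z,\qquad w'_1=0,\qquad w''_j=0\text{ for }j\ne1,r.
\end{equation}

\smallskip
{\bf Step 2.} Clear the denominators.
\smallskip

Substitute $s^{l}z$ for $z$ with $l$ large. Then $\alpha$, $w'$, $w''$ can be lifted to $B[t,z]$ in such a way that \eqref{shape} is preserved. For these lifts, the differences between the two sides of the equalities \eqref{shift} are divisible by $z$ and are annihilated by some power $s^{l'}$. So they vanish after one more substitution $z\mapsto s^{l'}z$. Thus, for a larger $l$, both \eqref{shift} and \eqref{shape} hold over $B[t,z]$.

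\smallskip
{\bf Step 3.} Count the transvections.
\smallskip

Apply Lemma~\ref{OneZero} to $w'$ with $i=1$, and to $w''$ with $i=2$. The latter is possible because $r\ge3$. We obtain
$$
Z(\alpha)E(\rho,w'')E(\rho,w')=Z(\alpha)\cdot F_1G_2F_2G_2^{-1}\cdot F_3G_1F_4G_1^{-1},
$$
where $F_1$ and $F_2$ have the form $T_{r,2}(*)T_{1,2}(*)$, while $F_3$ and $F_4$ have the form $E(e_{-1},*)$. Each of the nine factors is a product of commuting transvections, and altogether there are
$$
5(r-1)+2\cdot2+2(m-2)=5r+2m-5
$$
of them. The neighbouring factors $Z(\alpha)$ and $F_1$ both contain a transvection $T_{r,2}(*)$. The neighbouring factors $G_2^{-1}$ and $F_3$ both contain a transvection $T_{2,1}(*)$. Merging these two pairs leaves $5r+2m-7$ transvections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Kill}]
Put $b^{(0)}=b$ and $I_0=0$. For $j=1,\ldots,k$ we construct a column $b^{(j)}\in\IUm_mB[t]$ and an ideal $I_j$ of $B$ such that $b^{(j)}(0)=b(0)$ and $b^{(j)}_{-1}=b_{-1}$.

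Since $J(b^{(j-1)}(0))=B$, we can apply Lemma~\ref{GP} to $b^{(j-1)}$ with $R=B[t]$, $\A=I_{j-1}[t]$ and $\tau=t$. Let $g_j(t)$ be the resulting matrix, satisfying (a), (b) and (c), and set
$$
b^{(j)}=g_jb^{(j-1)},\qquad I_j=I_{j-1}+\bigl(B\cap J(b^{(j)})\bigr).
$$
The two required properties of $b^{(j)}$ follow from (a).

We show by induction on $j$ that $\hgt\p\ge j(r-2)$ for every prime $\p\supseteq I_j$. For $j=0$ there is nothing to prove, so let $j\ge1$. By (c), the ideal $J=J(b^{(j)})$ contains a monic polynomial. Hence $B[t]/J$ is an integral extension of $B/(B\cap J)$, and there is a prime $P\supseteq J$ with $P\cap B=\p$. It contains $I_{j-1}[t]$, so $\hgt(P/I_{j-1}[t])\ge r-1$ by (b). Applying \eqref{height} to the ring $B/I_{j-1}$, we get $\hgt(\p/I_{j-1})\ge r-2$. Every prime containing $I_{j-1}$ has height at least $(j-1)(r-2)$, and the claim follows.

As $k(r-2)>\delta$, we conclude that $I_k=B$. So there are elements $s_j\in B\cap J(b^{(j)})$ with $s_1+\ldots+s_k=1$. Let $l_j$ be the exponent given by Lemma~\ref{Shift} for $b^{(j)}$ and $s_j$. The powers $s_j^{l_j}$ still generate the unit ideal, so $\sum_js_j^{l_j}z_j=-1$ for some $z_j\in B$. Put $t_0=1$ and $t_j=t_{j-1}+s_j^{l_j}z_j$; then $t_k=0$. Specialising $t$ to $t_{j-1}$ and $z$ to $z_j$, we obtain transformations over $B$
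$$
b^{(j-1)}(t_{j-1})\xrightarrow{\ 3r-3\ }b^{(j)}(t_{j-1})\xrightarrow{\ 5r+2m-7\ }b^{(j)}(t_j),
$$
where the labels bound the numbers of transvections. The two labels add up to $\kappa$. The composition over $j=1,\ldots,k$ takes $b(1)$ to $b^{(k)}(0)=b(0)$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{The lower bound}\label{LowerSection}

In this section we prove Theorem~\ref{lower}. Consider the smooth quadric
$$
Y=\{v\in\CC^m\colon q(v)=1\}
$$
with the base point $o=e_1+e_{-1}$. It is homotopy equivalent to the sphere $S^{m-1}$. Let $\Omega Y$ be its space of loops based at $o$. Homology is taken with rational coefficients. We use two classical results.
\begin{itemize}
\item The algebra $H_*(\Omega Y)$, with the product induced by concatenation of loops, is the free associative algebra on one generator of degree $m-2$, see \cite{BottSamelson}.
\item A complex affine algebraic set of dimension at most $N$, possibly singular, has the homotopy type of a CW complex of dimension at most $N$, see \cite{Hamm}.
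\end{itemize}

Let $\varphi\colon\CC^M\to Y$ be a polynomial map, and fix a base point in the fibre $F_\varphi=\varphi^{-1}(o)$. The image under $\varphi$ of the segment from the base point to $\zeta\in F_\varphi$ is a loop. This defines a continuous map
$$
L_\varphi\colon F_\varphi\to\Omega Y.
$$
Since $\CC^M$ is convex, the homotopy class of $L_\varphi$ does not change if the segments are replaced by any continuous family of paths with the same ends. It follows that if $\varphi=\psi\circ f$ for polynomial maps $f\colon\CC^M\to\CC^N$ and $\psi\colon\CC^N\to Y$, and $f$ respects the base points, then
\begin{equation}\label{natural}
L_\varphi\simeq L_\psi\circ f.
\end{equation}

\begin{lem}\label{Obstruction}
Suppose that $\varphi=\psi\circ f$ as above, and that $L_\varphi$ induces a nonzero map on $H_j$. Then $N\ge j$.
\end{lem}

\begin{proof}
By \eqref{natural}, we have $H_j(F_\psi)\ne0$, and $F_\psi$ is an algebraic subset of $\CC^N$.
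\end{proof}

Next we construct a matrix that detects the generator of $H_*(\Omega Y)$. Let $W\cong\CC^{m-2}$ be the span of the $e_i$ with $i\ne\pm1$. We write a vector as $v=(v_1,v_W,v_{-1})$ with $v_W\in W$. For $w\in W$ and $z\in\CC$ put
$$
h(w,z)=E(e_{-1},zw)E(e_1,w),\qquad\hat w=e_2+q(w)e_{-2},\qquad g(w,z)=h(\hat w,z)^{-1}h(w,z).
$$
The entries of $g$ are polynomials over $\Z$ in $m-1$ variables, and $g(e_2,0)=e$. The definition of $E$ gives
\begin{equation}\label{ho}
h(w,z)o=\Bigl(1-q(w),\ \bigl(1+z(1-q(w))\bigr)w,\ *\Bigr).
\end{equation}
If $z(q(w)-1)=1$, then this point of $Y$ is $\bigl(1-q(w),0,(1-q(w))^{-1}\bigr)$. Since $q(\hat w)=q(w)$, we get $g(w,z)o=o$ in this case.

The vectors $\mu\in W$ with $\mu_{-i}=\overline{\mu_i}$ for all $i$ form a real form of $W$, on which $q$ is positive definite. Let $S\cong S^{m-3}$ be its unit sphere. Consider the closed oriented manifold
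$$
\Sigma=\{a\in\CC\colon|a-1|=1/2\}\times S
$$
of dimension $m-2$, and the map
$$
\sigma\colon\Sigma\to W\times\CC,\qquad\sigma(a,\mu)=\bigl(a\mu,\ (a^2-1)^{-1}\bigr).
$$
Put $\varphi(w,z)=g(w,z)o$, with the base point $(e_2,0)$. We have just seen that $\sigma(\Sigma)\subseteq F_\varphi$.

\begin{lem}\label{Block}
The class $\iota=(L_\varphi\circ\sigma)_*[\Sigma]\in H_{m-2}(\Omega Y)$ is not zero.
\end{lem}

\begin{proof}
The map $\varphi$ is the composition of $(w,z)\mapsto(w,z,\hat w,z)$ with
$$
\Phi(w,z,w',z')=h(w',z')^{-1}h(w,z)o.
$$
By \eqref{natural}, the map $L_\varphi\circ\sigma$ is homotopic to the map $\Lambda\colon\Sigma\to\Omega Y$ that sends $(a,\mu)$ to the image under $\Phi$ of the broken line
$$
(e_2,0,e_2,0)\to(0,0,0,0)\to(w,0,0,0)\to(w,z,0,0)\to(w,z,\hat w,z),
$$
where $(w,z)=\sigma(a,\mu)$. The adjoint map $\Sigma\times S^1\to Y$ is the composition of $\Lambda\times\mathrm{id}$ with the evaluation $\Omega Y\times S^1\to Y$. If $\iota$ were zero, this map would kill the fundamental class of $\Sigma\times S^1$. So it suffices to find a closed $(m-1)$-form on $Y$ whose pull-back has nonzero integral over $\Sigma\times S^1$.

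Let $\omega$ be the Poincar\'e residue along $Y$ of $dv_1\wedge\ldots\wedge dv_{-1}/(q(v)-1)$. It is a holomorphic form of top degree on $Y$, hence closed. On the set $v_1\ne0$ we have
$$
\omega=\pm\frac{dv_1}{v_1}\wedge\nu,
$$
where $\nu$ is the wedge product of the $dv_i$ with $i\ne\pm1$. We integrate over the four segments separately, each parametrised by $\theta\in[0,1]$.

On the first and the fourth segments the map to $Y$ depends only on $(a,\theta)$. As $m-1>2$, the pull-back of $\omega$ vanishes. On the second segment the image lies in the complex submanifold $v_{-1}=1$ of $Y$, which has dimension $m-2$. So the pull-back vanishes again.

On the third segment, \eqref{ho} gives $v_1=1-a^2$ and $v_W=a(1-\theta)\mu$. The point $(1-\theta)\mu$ sweeps out once the ball $\Delta$ bounded by $S$ in the real form of $W$. The form $dv_1/v_1$ is a multiple of $da$, so $a$ may be treated as a constant in $\nu$. Thus the integral equals
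$$
\pm\oint_{|a-1|=1/2}\frac{2a^{m-1}\,da}{a^2-1}\cdot\int_\Delta\nu=\pm2\pi\sqrt{-1}\int_\Delta\nu.
$$
This is not zero, because the restriction of $\nu$ to a real form of $W$ is a nonzero constant multiple of the volume form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $k=\floor{\frac n{m-1}}$. For the first inequality we may assume $k\ge1$. Split $k(m-1)$ of the variables into $k$ groups $\zeta_1,\ldots,\zeta_k$ of size $m-1$, and put
$$
G=g(\zeta_1)\cdots g(\zeta_k)\in O(m,\Z[x_1,\ldots,x_n]).
$$
Consider the map $\varphi_k=Go\colon\CC^{k(m-1)}\to Y$, with the base point where all $\zeta_j=(e_2,0)$. Then $\sigma^k$ maps $\Sigma^k$ to $F_{\varphi_k}$.

Join the base point to a point of $\sigma^k(\Sigma^k)$ by moving first $\zeta_k$ along a segment, then $\zeta_{k-1}$, and so on. While $\zeta_j$ moves, the factors of $G$ to the left of $g(\zeta_j)$ are equal to $e$, and the factors to the right of it fix $o$. So the resulting loop is the concatenation of the loops $L_\varphi(\zeta_k),\ldots,L_\varphi(\zeta_1)$. Therefore
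$$
(L_{\varphi_k}\circ\sigma^k)_*[\Sigma^k]=\pm\iota^k\in H_{k(m-2)}(\Omega Y).
$$
This class is not zero, by Lemma~\ref{Block} and the description of $H_*(\Omega Y)$.

By assumption, the image of $G$ over $C[x_1,\ldots,x_n]$ can be reduced by $N$ transvections. A reduced matrix fixes $o$, so
\begin{equation}\label{word}
Go=T_{i_1,j_1}(f_1)\cdots T_{i_N,j_N}(f_N)\,o
\end{equation}
for some polynomials $f_1,\ldots,f_N$ over $C$. Their coefficients generate a subring $C_0$ with $C_0\otimes\QQ\ne0$. A residue field of $C_0\otimes\QQ$ at a maximal ideal is a number field, so there is a homomorphism $C_0\to\CC$. Apply it to \eqref{word} and set the unused variables to zero. We obtain $\varphi_k=\psi\circ f$, where $f\colon\CC^{k(m-1)}\to\CC^N$ is polynomial and
$$
\psi(\xi_1,\ldots,\xi_N)=T_{i_1,j_1}(\xi_1)\cdots T_{i_N,j_N}(\xi_N)\,o.
$$
Lemma~\ref{Obstruction} now gives $N\ge k(m-2)$.

For the second inequality take the matrix $E\bigl(e_{-1},\sum_{i\ne\pm1}e_i\bigr)$. All $m$ entries of its first column are nonzero integers, and a reduction takes this column to $e_1$. A transvection changes at most two entries of a column. Hence $2N\ge m-1$, so $N\ge r$.
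\end{proof}

\begin{thebibliography}{99}

\bibitem{BottSamelson} R.~Bott, H.~Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{CalderSiegel} A.~Calder, J.~Siegel, \emph{On the width of homotopies}, Topology \textbf{19} (1980), 209--220.

\bibitem{CarterKeller} D.~Carter, G.~Keller, \emph{Bounded elementary generation of $\mathrm{SL}_n(\mathcal O)$}, Amer. J. Math. \textbf{105} (1983), 673--687.

\bibitem{EstesOhm} D.~Estes, J.~Ohm, \emph{Stable range in commutative rings}, J. Algebra \textbf{7} (1967), 343--362.

\bibitem{Gromov} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem{GvozOrt} P.~Gvozdevsky, \emph{Bounded reduction of orthogonal matrices over polynomial rings}, arXiv:2106.12697.

\bibitem{GvozE} P.~Gvozdevsky, \emph{Bounded reduction for Chevalley groups of types $E_6$ and $E_7$}, arXiv:2305.17012.

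\bibitem{Hamm} H.~A.~Hamm, \emph{Zum Homotopietyp Steinscher R\"aume}, J. Reine Angew. Math. \textbf{338} (1983), 121--135.

\bibitem{HuangKutz} G.~Huang, F.~Kutzschebauch, \emph{Parametric factorization of matrices}, arXiv:2512.01071.

\bibitem{HuangTran} G.~Huang, P.~Q.~B.~Tran, \emph{Elementary factorization for continuous orthogonal matrices}, arXiv:2611.27838.

\bibitem{vdK} W.~van der Kallen, \emph{$\mathrm{SL}_3(\CC[X])$ does not have bounded word length}, Lecture Notes in Math. \textbf{966}, Springer, 1982, 357--361.

\bibitem{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{SiegelWilliams} J.~Siegel, F.~Williams, \emph{Numerical invariants of homotopies into spheres}, Pacific J. Math. \textbf{110} (1984), 417--428.

\bibitem{Stein} M.~R.~Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. \textbf{4} (1978), 77--108.

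\bibitem{Suslin} A.~A.~Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR-Izv. \textbf{11} (1977), 221--238.

\bibitem{SusKop} A.~A.~Suslin, V.~I.~Kopeiko, \emph{Quadratic modules and the orthogonal group over polynomial rings}, J. Soviet Math. \textbf{20} (1982), 2665--2691.

\bibitem{Tavgen} O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. \textbf{36} (1991), 101--128.

\bibitem{VasParameters} L.~N.~Vaserstein, \emph{Reduction of a matrix depending on parameters to a diagonal form by addition operations}, Proc. Amer. Math. Soc. \textbf{103} (1988), 741--746.

\bibitem{VasBounded} L.~N.~Vaserstein, \emph{Bounded reduction of invertible matrices over polynomial rings by addition operations}, preprint, 2006.

\end{thebibliography}

\end{document}
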